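\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hq}{/\!\!/}
\newcommand{\We}{W^{\mathrm e}}
\newcommand{\Be}{B^{\mathrm e}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\St}{St}

\begin{document}

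\title{Diagrammatics for loop presentations and for braid cobordisms in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the strictification data for the loop (Bernstein) presentation of every extended affine braid group and affine Weyl group. They come from a cell complex with one orbit of cells for each standard Levi subgroup, which also gives all higher coherences. We then present the braid cobordism category of an arbitrary Coxeter system by generators and relations, and show that it acts on Rouquier complexes. This answers two questions of Elias and Williamson.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Strict actions and presentations}

A \emph{strict action} of a group $\Gamma$ on a category $\cC$ is a monoidal functor $\Gamma\to\Aut(\cC)$. In practice one starts with less: a functor for each generator of $\Gamma$ and an isomorphism for each relation. Which equations between these isomorphisms make the action strict? The answer depends on the presentation.

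Elias and Williamson \cite{EW} treat the Coxeter presentation of a Coxeter group $W$ and of its braid group $B_W$; see also \cite{Del97,GGM}. They describe the fundamental $2$-group of the Salvetti complex as a category $\cB_{\mathrm{diag}}$ of planar diagrams. Its strands are oriented and colored by the simple reflections, and each braid relation is a $2m$-valent vertex. Apart from isotopy and invertibility, there is one \emph{generalized Zamolodzhikov relation} for each finite standard parabolic subgroup of rank three. The Salvetti complex is now known to be aspherical for every $W$ \cite{OAI}, so its higher cells govern the higher coherences as well.

Two questions are left open in \cite[\S1.9]{EW}. What are the strictification data for the \emph{loop presentation} of an affine Weyl group? What are the non-invertible \emph{braid cobordisms} outside type $A$? We answer both, and we answer the first for affine braid groups too.

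It costs nothing to replace $\Aut(\cC)$ by any \emph{$2$-group} $\cA$, that is, a monoidal category whose objects and morphisms are invertible. Passing to an equivalent $2$-group, we assume that the objects of $\cA$ form a group. We write tensor products by juxtaposition, and denote an identity morphism by its object.

\subsection{Affine Weyl groups and their braid groups}\label{ss:data}

Let $X$ be a lattice. Fix coroots $\alpha_s^\vee\in X$ and linearly independent roots $\alpha_s\in\Hom(X,\ZZ)$, indexed by a finite set $S$, whose pairings form a generalized Cartan matrix. The Weyl group $W$ acts by $s\lambda=\lambda-\alpha_s(\lambda)\alpha_s^\vee$. Let $\Phi$ be the set of real roots, let $V=X\otimes\RR$, and let $U\subset V$ be the interior of the Tits cone. The main case is that of finite $W$, where $U=V$.

The group $\We=X\rtimes W$ acts on
\[
Y=\{z\in V+iU : \alpha(z)\notin\ZZ\text{ for all }\alpha\in\Phi\},
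\]
with $\lambda\in X$ acting by the real translation $t_\lambda$. Writing $\hq$ for the homotopy quotient, we set
\[
\Be=\pi_1(Y\hq\We).
\]
For finite $W$ these are the extended affine Weyl group and the extended affine braid group, and $Y$ is aspherical by the theorem of Paolini and Salvetti \cite{PS}. In general $\Be$ is a form of van der Lek's extended Artin group \cite{vdL}; for affine $W$ it is a double affine braid group.

The loop presentation of $\Be$ \cite{vdL,Mac} has generators $T_s$ and $\theta_\lambda$. The $T_s$ satisfy the braid relations, $\theta_\lambda\theta_{\lambda'}=\theta_{\lambda+\lambda'}$, and
\[
\theta_\lambda T_s=T_s\theta_\lambda\quad\text{if }\alpha_s(\lambda)=0,\qquad
\theta_\lambda=T_s\theta_{s\lambda}T_s\quad\text{if }\alpha_s(\lambda)=1 .
\]
This is the presentation that occurs in geometry, where the $\theta_\lambda$ are twists by line bundles \cite{BR}. We combine the last two relations into one:
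\begin{equation}\label{eq:cross}
\theta_\lambda T_s^{\epsilon}=T_s^{\epsilon'}\theta_{s\lambda}
\qquad\text{whenever }\epsilon,\epsilon'\in\{\pm1\}\text{ and }\epsilon'=\epsilon+2\alpha_s(\lambda).
\end{equation}
In a diagram, a $\lambda$-strand crosses an $s$-strand and becomes an $s\lambda$-strand. The orientation of the $s$-strand may flip at the crossing.

\subsection{Braid cobordisms}\label{ss:cob}

Now let $(W,S)$ be any Coxeter system of finite rank. In this context $V$ is the dual of the geometric representation and $U$ is again the interior of the Tits cone. Remove from $V+iU$ the points lying on two or more complexified reflecting hyperplanes, and divide by $W$. The result is a complex manifold $N$, in which the hyperplanes give a smooth divisor $D$. The complement $N\setminus D$ has the homotopy type of the Salvetti complex \cite{Sal,Par}.

\begin{defn}
The objects of $\Cob_W$ are the based loops in $N\setminus D$. A morphism is a based homotopy $[0,1]^2\to N$ between two such loops which is transverse to $D$, taken up to deformation through such homotopies. Concatenation makes $\Cob_W$ monoidal.
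\end{defn}

In type $A$ a point of $N$ is a polynomial with distinct roots or with one double root. A morphism is then a simple braided surface. These are described by the movie moves of Carter and Saito \cite{CS} and the chart moves of Kamada \cite{Kam}.

\subsection{Results}

Fix $X$ and the roots as in \S\ref{ss:data}.

\begin{defn}\label{def:loop}
A \emph{loop datum} in a $2$-group $\cA$ consists of:
\begin{itemize}
\item a monoidal functor $\lambda\mapsto\theta_\lambda$ from $X$ to $\cA$;
\item an object $T_s$ for each $s\in S$;
\item a \emph{crossing} $c_s^\epsilon(\lambda)\colon\theta_\lambda T_s^\epsilon\to T_s^{\epsilon'}\theta_{s\lambda}$ for each instance of \eqref{eq:cross};
\item a \emph{vertex} $b_{st}=b_{ts}^{-1}\colon T_sT_t\cdots\to T_tT_s\cdots$, with $m_{st}$ factors on each side, for each pair $s\ne t$ with $m_{st}<\infty$.
\end{itemize}
These must satisfy four relations.
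\begin{enumerate}
\item[(R1)] Suppose that $\theta_{\lambda'}$ and then $\theta_\lambda$ can cross $T_s^\epsilon$. The composite of the two crossings is $c_s^\epsilon(\lambda+\lambda')$, under the monoidal structure of $\theta$.
\item[(R2)] Lattice strands slide over cups and caps: the composite of crossings
\[
\theta_\lambda=\theta_\lambda T_s^\epsilon T_s^{-\epsilon}\to T_s^{\epsilon'}\theta_{s\lambda}T_s^{-\epsilon}\to T_s^{\epsilon'}T_s^{-\epsilon'}\theta_\lambda=\theta_\lambda
\]
is the identity.
\item[(R3)] Minuscule strands slide over vertices. Let $m=m_{st}<\infty$, let $w_0$ be the longest element of $\langle s,t\rangle$, and list its positive roots as $\beta_1=\alpha_s$, $\beta_2=s\alpha_t$, \dots, $\beta_m=\alpha_t$. Suppose $\beta_i(\lambda)\in\{0,-1\}$ for all $i$, and put $\epsilon_i=1+2\beta_i(\lambda)$. Then the square
\[
\begin{array}{ccc}
\theta_\lambda\, T_sT_t\cdots&\longrightarrow&T_s^{\epsilon_1}T_t^{\epsilon_2}\cdots\,\theta_{w_0\lambda}\\[2pt]
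\big\downarrow&&\big\downarrow\\[2pt]
\theta_\lambda\, T_tT_s\cdots&\longrightarrow&T_t^{\epsilon_m}T_s^{\epsilon_{m-1}}\cdots\,\theta_{w_0\lambda}
\end{array}
\]
commutes. Each row is a composite of $m$ crossings. The left arrow is $b_{st}$, and the right arrow is the unique rotation of $b_{st}$ or $b_{ts}$ with the indicated boundary.
\item[(R4)] The vertices satisfy the generalized Zamolodzhikov relation of \cite{EW} for each three-element subset of $S$ which generates a finite group.
\end{enumerate}
An isomorphism of loop data is a family of isomorphisms between their objects $\theta_\lambda$ and $T_s$ which respects all the structure maps.
\end{defn}

\begin{thm}\label{thm:braid}
Let $W$ be finite. The groupoid of monoidal functors $\Be\to\cA$ is equivalent to the groupoid of loop data in $\cA$. It suffices to check (R3) for a set of $\lambda$ whose classes generate $X/(\ZZ\alpha_s^\vee+\ZZ\alpha_t^\vee)$.

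For an arbitrary generalized Cartan matrix the same holds with $\Be$ replaced by the fundamental $2$-group of $Y\hq\We$. In particular it holds for $\Be$ whenever $\pi_2(Y)=0$.
\end{thm}

Note that (R4) involves only $S$. None of the Zamolodzhikov relations at an affine node has to be checked.

\begin{thm}\label{thm:weyl}
Let a Coxeter group $W$ act on an abelian group $X$. A monoidal functor $X\rtimes W\to\cA$ amounts to:
\begin{itemize}
\item monoidal functors $\theta\colon X\to\cA$ and $W\to\cA$, the second sending $s$ to $T_s$;
\item crossings $\theta_\lambda T_s\to T_s\theta_{s\lambda}$ for all $s\in S$ and $\lambda\in X$.
\end{itemize}
The crossings must be multiplicative in $\lambda$ as in (R1), and each $\theta_\lambda$ must slide over the caps $T_sT_s\to\one$ and over the vertices $b_{st}$.
\end{thm}

Theorem \ref{thm:braid} is the low-dimensional part of the following statement. Call $J\subset S$ \emph{finitary} if $W_J$ is finite. In that case let $P_J$ be the permutohedron of $W_J$, a polytope of dimension $|J|$, and let $\Omega_J=X/\sum_{s\in J}\ZZ\alpha_s^\vee$.

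\begin{thm}\label{thm:complex}
There is a regular cell complex $Z$ with an action of $\We$ such that $Z\simeq Y$ and $Z\hq\We\simeq Y\hq\We$. It has one orbit of cells for each finitary $J\subset S$. These cells are copies of $P_J$, with stabilizers isomorphic to $\Omega_J$. If $W$ is finite, then $Z\hq\We$ is a classifying space for $\Be$.
\end{thm}

Thus, for finite $W$, a homotopy coherent action of $\Be$ is built in finitely many steps. One starts with a coherent action of $X$, and for each nonempty $J\subset S$ one chooses an $\Omega_J$-equivariant filling of $P_J$. Lemma \ref{lem:cells} makes this precise.

We turn to cobordisms, and let $(W,S)$ be arbitrary. If $m_{st}<\infty$, write the braid relation as $su=us'$. Here $u=ts\cdots$ has $m_{st}-1$ letters and $s'\in\{s,t\}$.

\begin{thm}\label{thm:cob}
The monoidal category $\Cob_W$ is equivalent to the one obtained from $\cB_{\mathrm{diag}}$ by adjoining morphisms $x_s\colon\one\to s$ and $y_s\colon s\to\one$ for $s\in S$, subject to
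\begin{align}
x_s\,s&=s\,x_s,& y_s\,s&=s\,y_s,\tag{C1}\\
b_{st}\circ(x_s\,u)&=u\,x_{s'},& (u\,y_{s'})\circ b_{st}&=y_s\,u.\tag{C2}
\end{align}
Here (C2) is imposed for each ordered pair $s\ne t$ with $m_{st}<\infty$.
\end{thm}

So a strict action of $B_W$ by functors $F_s$ extends to cobordisms precisely by a choice of natural transformations $\mathrm{id}\to F_s$ and $F_s\to\mathrm{id}$ satisfying (C1) and (C2). Call a cobordism \emph{positive} if it can be written without the $y_s$.

\begin{cor}\label{cor:rouquier}
For every Coxeter system of finite rank, Rouquier complexes extend to a monoidal functor on $\Cob_W$ which sends each positive cobordism to a nonzero morphism. Every extension kills the $y_s$.
\end{cor}

In type $A$, functoriality under cobordisms was studied by Khovanov and Thomas \cite{KT}, and proved for Rouquier complexes by Elias and Krasner \cite{EK}.

\subsection{Organization of the paper}

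The first part contains two topological lemmas which do not involve Coxeter groups. The second part applies them. We construct $Z$ in \S\ref{s:complex}, read off the loop relations in \S\ref{s:loop}, and treat cobordisms in \S\ref{s:cob}. The reader interested only in loop presentations can skip \S\ref{s:divisor} and \S\ref{s:cob}.

\subsection{Scope and further directions}

Our methods are classical, and we prove no new asphericity theorem. For infinite $W$ the statement of Theorem \ref{thm:braid} about the \emph{group} $\Be$ is conditional on $\pi_2(Y)=0$, which is part of van der Lek's $K(\pi,1)$ conjecture. Ion and Roller \cite{IR} prove that conjecture for the double affine arrangements of types $A$ and $C$. We also do not give a loop presentation of the affine Hecke category, which would be the natural next step.

\part{Topology}

\section{Equivariant cells}

Let a group $G$ act by cellular automorphisms on a regular cell complex $Z$, with skeleta $Z^k$. The next lemma is standard. It extends to all dimensions Brown's method \cite{Bro} of reading a presentation from such an action.

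Let $K$ be a space and $f\colon Z^{k-1}\hq G\to K$ a map. For a closed $k$-cell $e$, let $\Fill(e)$ be the space of extensions of $f|_{\partial e}$ over $e$. These spaces form a local system over the action groupoid of $G$ on the set of $k$-cells.

\begin{lemma}\label{lem:cells}
The space of extensions of $f$ to $Z^k\hq G$ is the space of sections of this local system. Equivalently, it is the product $\prod_e\Fill(e)^{hG_e}$ of homotopy fixed point spaces, over representatives $e$ of the orbits of $k$-cells.
\end{lemma}

\begin{proof}
The $G$-space $Z^k$ is the homotopy pushout of $Z^{k-1}\leftarrow\coprod\partial e\to\coprod e$, where $e$ runs over all $k$-cells. Homotopy quotients preserve homotopy pushouts. A map $M\hq G\to K$ is a homotopy fixed point of $G$ on the space of maps $M\to K$. Apply this to the pushout and take the fibre over $f$.
\end{proof}

Sections may be computed on any full subgroupoid which meets every orbit.

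We will take $K=B\cA$, the classifying space of a $2$-group. Its loop space is $\cA$, and $\pi_i(K)=0$ for $i>2$. Based maps from a connected space $M$ to $B\cA$ correspond to monoidal functors from the fundamental $2$-group of $M$ to $\cA$. If $\pi_2(M)=0$, that $2$-group is just $\pi_1(M)$. The spaces of fillings are as follows.
\begin{itemize}
\item If $k=1$, then $\Fill(e)$ is the underlying groupoid of $\cA$.
\item If $k=2$, it is the set of isomorphisms between the two halves of $\partial e$. A homotopy fixed point is then an invariant isomorphism.
\item If $k=3$, it is contractible when the diagram on $\partial e$ commutes, and empty otherwise. The stabilizer imposes no condition.
\item If $k\ge4$, it is contractible.
\end{itemize}

\section{Homotopies transverse to a divisor}\label{s:divisor}

Let $D$ be a smooth closed divisor in a complex manifold $N$. Let $\Cob(N,D)$ be the bicategory whose objects and $1$-morphisms are the points and paths of $N\setminus D$. Its $2$-morphisms are homotopies in $N$ transverse to $D$, up to deformation through such homotopies.

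Let $E\subset N\setminus D$ be the boundary of a tubular neighborhood of $D$. It is a circle bundle over $D$. For $e\in E$ let $\mu_e$ be the positively oriented fibre, as a loop at $e$. The fibre disk, taken with its two orientations, gives $2$-morphisms $x_e\colon\one\to\mu_e$ and $y_e\colon\mu_e\to\one$. A path $\gamma$ in $E$ from $e$ to $e'$ sweeps out a cylinder of fibres, and hence an invertible $2$-morphism $b_\gamma\colon\mu_e\gamma\to\gamma\mu_{e'}$.

\begin{lemma}\label{lem:divisor}
The bicategory $\Cob(N,D)$ is obtained from the fundamental $2$-groupoid of $N\setminus D$ by adjoining the $x_e$ and $y_e$, subject to
\begin{equation}\label{eq:slide}
b_\gamma\circ(x_e\,\gamma)=\gamma\,x_{e'},\qquad(\gamma\,y_{e'})\circ b_\gamma=y_e\,\gamma .
\end{equation}
One may restrict $e$ to a subset meeting every component of $E$, and $\gamma$ to generators of the fundamental groupoid of $E$ on that subset.
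\end{lemma}

\begin{proof}
The relations hold, since the fibre disk can be moved along $\gamma$.

A transverse map $f\colon[0,1]^2\to N$ meets $D$ at finitely many interior points. Call $f$ \emph{standard} if a small round disk about each of these points is mapped onto a fibre disk by a similarity. Such a disk is described by a sign and by the image $e\in E$ of its lowest point.

At a point of $f^{-1}(D)$ the normal derivative of $f$ is invertible, and $GL_2(\RR)$ deformation retracts onto $O(2)$. Hence we can make $f$ standard through transverse maps, by linearizing it near these points and expanding radially. This works with parameters. So two equivalent standard maps are joined by a path of standard maps.

Perturb a standard map so that its disks lie at distinct heights, and cut the square into horizontal strips containing at most one disk each. A strip with a disk is a composite of two $2$-morphisms of $N\setminus D$ and one generator $x_e$ or $y_e$, tensored on both sides with paths. This expresses $f$ in the generators.

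Now follow this expression along a generic path of standard maps. At finitely many moments two disks exchange heights, and the expression changes by the interchange law. Between these moments we may keep the disks fixed, by an isotopy of the square preserving horizontal lines. Each point $e$ then moves along a path $\gamma$ in $E$. Outside the disks we have a homotopy of maps into $N\setminus D$, whose restriction to each boundary circle is the corresponding cylinder $b_\gamma$. So the expression changes by relations of the fundamental $2$-groupoid and by one use of \eqref{eq:slide} for each disk. This proves the first claim.

Finally, $b_\gamma$ is compatible with composition and with homotopies of paths in $E$. Thus \eqref{eq:slide} for generators implies it for all paths between the chosen points. It then defines $x_e$ and $y_e$ unambiguously at all other points.
\end{proof}

\part{Affine Weyl groups and braid groups}

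\section{The loop complex}\label{s:complex}

We use the notation of \S\ref{ss:data}. The Salvetti complexes of toric arrangements in \cite{MS,dAD} are built on the faces of the compact torus. Here we stratify by the imaginary part instead, so that the lattice appears as the stabilizer of a vertex.

\subsection{Residues and alcoves}

A \emph{residue} is a coset $\rho=wW_J$ with $J$ finitary. It has a finite root system $\Phi_\rho=w\Phi_J$. An \emph{alcove of $\rho$} is a component of $V\setminus\bigcup_{\alpha\in\Phi_\rho}\alpha^{-1}(\ZZ)$. Order the pairs $(\rho,a)$, with $a$ an alcove of $\rho$, by
\[
(\rho',a')\le(\rho,a)\iff\rho'\subset\rho\ \text{ and }\ a'\supset a .
\]
For each $\rho'\subset\rho$ exactly one alcove of $\rho'$ contains $a$. So the pairs below $(wW_J,a)$ form the face poset of $P_J$. Our poset is therefore the face poset of a regular cell complex.

\begin{defn}
This complex is the \emph{loop complex} $Z$. The group $\We$ acts on it by $t_\lambda w\cdot(\rho,a)=(w\rho,\,wa+\lambda)$.
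\end{defn}

The vertices of $Z$ are the elements of $W$. The vertices $w$ and $ws$ are joined by infinitely many edges, one for each strip $k<w\alpha_s<k+1$. Put
\[
a_J=\{x\in V:0<\beta(x)<1\text{ for all }\beta\in\Phi_J^+\},\qquad e_J=(W_J,a_J).
\]
The cells $we_J$ form a subcomplex on which $W$ acts freely. The alcoves $wa_J$ of a residue correspond to the chambers of its root system. So this subcomplex is the usual Salvetti complex of the arrangement of $W$ \cite{Sal,Par}.

\begin{lemma}\label{lem:stab}
The group $\We$ acts transitively on the cells of type $J$. The stabilizer of $e_J$ is isomorphic to $\Omega_J$, via $wt_\lambda\mapsto[\lambda]$. For each $\lambda\in X$ with $\beta(\lambda)\in\{0,-1\}$ for all $\beta\in\Phi_J^+$, there is a unique $w\in W_J$ with $t_\lambda e_J=we_J$. The resulting elements $w^{-1}t_\lambda$ exhaust the stabilizer.
\end{lemma}

\begin{proof}
The stabilizer of the residue $W_J$ is $X\rtimes W_J$. It contains the affine Weyl group of $\Phi_J$ as a normal subgroup with quotient $\Omega_J$. That subgroup acts simply transitively on the alcoves of $W_J$, which proves the first two claims.

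The alcoves $wa_J$ with $w\in W_J$ are distinct, and they are exactly those with $0$ in their closure. The alcove $a_J+\lambda$ is one of them if and only if $-\lambda\in\overline{a_J}$. This is the stated condition on $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:complex}}

The facets of $U$ correspond to the residues. Write $\rho(y)$ for the residue of the facet containing $y\in U$. Then $\alpha(y)=0$ if and only if $\alpha\in\Phi_{\rho(y)}$. The star
\[
\St(\rho)=\{y\in U:\rho(y)\subset\rho\}
\]
is open and convex.

Let $I$ be the set of intervals $[(\rho',a'),(\rho,a)]$ in the face poset of $Z$, ordered by reverse inclusion. Its nerve is a subdivision of $Z$. To such an interval attach the open convex set
\[
a+i\St(\rho').
\]
This set lies in $Y$. Indeed, suppose that $x+iy$ belongs to it and that $\alpha(y)=0$. Then $\alpha\in\Phi_{\rho'}\subset\Phi_\rho$, and so $\alpha(x)\notin\ZZ$. A larger interval gives a smaller set, so we have a $\We$-equivariant functor $O$ from $I$ to the open subsets of $Y$.

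Fix $z=x+iy\in Y$. Let $Q_z$ be the poset of residues $\rho\supset\rho(y)$ such that $x$ lies in an alcove of $\rho$. The intervals whose open set contains $z$ are identified with the intervals of $Q_z$. Since $z\in Y$, the residue $\rho(y)$ belongs to $Q_z$, and it is the least element. Hence $Q_z$ and its poset of intervals are contractible.

We now apply the higher Seifert--van Kampen theorem \cite[Theorem A.3.1]{Lur}. It says that the homotopy colimit of a diagram of open subsets of a space is weakly equivalent to that space, provided that for each point the indices whose open set contains it span a contractible category. As each set $a+i\St(\rho')$ is contractible, we obtain equivariant maps
\[
Y\longleftarrow\operatorname*{hocolim}_{I}O\longrightarrow|I|=Z
\]
which are weak equivalences. They induce weak equivalences of homotopy quotients.

The orbits and stabilizers are given by Lemma \ref{lem:stab}. If $W$ is finite, then $Y$ is a product of a vector space and of complements of complexified affine reflection arrangements. It is aspherical by \cite{PS}, and hence so is $Z\hq\We$.\qed

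\begin{ex}
In rank one, $Z$ has two vertices joined by edges indexed by $\ZZ$. If $X=\ZZ\alpha^\vee$, the edges have trivial stabilizers and $\Be=\ZZ*\ZZ$. If $X=\ZZ\omega$ with $\alpha(\omega)=1$, each edge is reversed by an involution and $\Be=\ZZ*\ZZ/2$.
\end{ex}

\section{Diagrammatics for loop presentations}\label{s:loop}

\subsection{Proof of Theorem \ref{thm:braid}}

By Theorem \ref{thm:complex} we must describe the based maps $Z\hq\We\to B\cA$. We apply Lemma \ref{lem:cells} in each dimension.

\emph{Vertices.} There is one orbit, with stabilizer $X$. A based map on $Z^0\hq\We=BX$ is thus a monoidal functor $\theta\colon X\to\cA$. The subgroup $W$ permutes the vertices simply transitively, and we use it to identify the image of each vertex with the base point. With these identifications $W$ acts trivially, and $t_\lambda$ acts at the vertex $w$ by $\theta_{w^{-1}\lambda}$.

\emph{Edges.} Fix $s$. Let $e^{+1}$ and $e^{-1}$ be the edges from $1$ to $s$ with strips $0<\alpha_s<1$ and $-1<\alpha_s<0$. We compute sections on the full subgroupoid with these two objects. It is generated by the arrows
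\[
s\colon e^\epsilon\to e^{-\epsilon},\qquad t_\lambda\colon e^\epsilon\to e^{\epsilon'}\quad(\epsilon'=\epsilon+2\alpha_s(\lambda)).
\]
The defining relations are $s^2=1$, $t_\lambda t_{\lambda'}=t_{\lambda+\lambda'}$ and $st_\lambda=t_{s\lambda}s$, since these reduce every composite to the form $t_\lambda$ or $t_\lambda s$.

A section labels $e^{+1}$ by an object $T_s$. The arrow $s$ exchanges the two edges and reverses their direction. So, up to a unique isomorphism, we may assume that $e^{-1}$ has label $T_s^{-1}$ and that $s$ acts by the identity. This accounts for the relation $s^2=1$.

The arrow $t_\lambda$ acts by $\theta_\lambda$ at one end of the edge and by $\theta_{s\lambda}$ at the other. It therefore contributes an isomorphism $\theta_\lambda T_s^\epsilon\to T_s^{\epsilon'}\theta_{s\lambda}$, which is the crossing. The relation $t_\lambda t_{\lambda'}=t_{\lambda+\lambda'}$ is (R1). The relation $st_\lambda=t_{s\lambda}s$ says that $c_s^{-\epsilon}(s\lambda)$ is $c_s^\epsilon(\lambda)$ read along the reversed edge. In other words, the crossing along the edge followed by its reverse is the identity, which is (R2).

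\emph{Two-cells.} Let $J=\{s,t\}$. For $r\in J$ and $w\in W_J$ with $wr>w$, the edge of $e_J$ from $w$ to $wr$ has strip $0<w\alpha_r<1$, and so it has label $T_r$. The two paths from $1$ to $w_0$ in $\partial e_J$ thus read $T_sT_t\cdots$ and $T_tT_s\cdots$. A filling of $e_J$ is a vertex $b_{st}$, and we need it to be invariant under the stabilizer.

By Lemma \ref{lem:stab}, invariance means that $t_\lambda$ and $w$ carry $b_{st}$ to the same filling whenever $t_\lambda e_J=we_J$. The $\lambda$ for which this happens are those in (R3). On the alcove $a_J+\lambda$ the root $\beta_i$ takes values between $0$ and $\epsilon_i$. So the two paths from $1$ to $w_0$ in $\partial(t_\lambda e_J)$ read $T_s^{\epsilon_1}T_t^{\epsilon_2}\cdots$ and $T_t^{\epsilon_m}T_s^{\epsilon_{m-1}}\cdots$.

Transport by $t_\lambda$ composes $b_{st}$ with the crossings along all $2m$ edges. Transport by $w$ leaves the labels unchanged and moves the source of the polygon to $w$, so it gives a rotation of $b_{st}$ or $b_{ts}$. This rotation is determined by its boundary, because the cyclic rotations of the braid relator and of its inverse are distinct words. Equality of the two transports is (R3). Since the fillings form a set, it suffices to check invariance under generators of $\Omega_J$.

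\emph{Higher cells.} For $|J|=3$ the cell $e_J$ lies in the Salvetti subcomplex. Its faces are $W$-translates of the two-cells just considered. The commutativity of its boundary is the generalized Zamolodzhikov relation \cite[\S5]{EW}, which is (R4). Cells of higher dimension impose nothing.

At each step Lemma \ref{lem:cells} identifies the whole space of extensions. We therefore obtain an equivalence of groupoids. Finally, $\pi_2(Y\hq\We)=\pi_2(Y)$, and this vanishes when $W$ is finite.\qed

\subsection{Proof of Theorem \ref{thm:weyl}}

Let $\Sigma$ be the Davis complex of $W$, whose cells are the residues. It is contractible \cite{Dav}. Let $G=X\rtimes W$ act on $\Sigma$ through $W$. Then $\Sigma\hq G=BG$ and $\Sigma\hq W=BW$, and the cell $W_J$ has stabilizer $X\rtimes W_J$. We apply Lemma \ref{lem:cells} to both actions and compare.

On vertices, the extra datum for $G$ is $\theta$.

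On an edge, a homotopy fixed point of $\langle s\rangle$ is an object $T_s$ with a coherent isomorphism $T_s\to T_s^{-1}$, that is, a cap. The group $X\rtimes\langle s\rangle$ is the quotient of the free product of $X$ and $\langle s\rangle$ by the relations $st_\lambda=t_{s\lambda}s$. To extend the fixed point structure we must therefore give multiplicative crossings for all $\lambda$, and impose these relations. As before, they say that $\theta_\lambda$ slides over the cap.

On a two-cell, invariance under $X\rtimes W_J$ means invariance under $W_J$ and under $X$. The latter says that each $\theta_\lambda$ slides over $b_{st}$. On cells of dimension at least three the conditions for $G$ and for $W$ agree.\qed

\subsection{Two examples}

The relations involving the lattice are not automatic, even if one is allowed to rescale the isomorphisms.

\begin{ex}
Take $X=\ZZ\omega$ in rank one, with $\alpha(\omega)=1$ and $\theta_{n\omega}=\theta^n$. Put $\pi=\theta T^{-1}$ and $c=c^{-1}_s(\omega)$, so that $c$ is a morphism $\pi\to\pi^{-1}$. Write $\bar c$ for its inverse under composition. Relation (R1) gives $c_s^{+1}(-\omega)=\theta^{-1}\bar c\,\theta$, while (R2) gives $c_s^{+1}(-\omega)=T^{-1}\bar c\,T$. The two agree if and only if the isomorphism $\phi=c\,\pi\colon\pi^2\to\one$ satisfies $\phi\,\pi=\pi\,\phi$. This is the usual condition for a strict action of $\ZZ/2$.
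\end{ex}

\begin{ex}
Let $X$ be the coweight lattice of type $A_2$. The surjection $\Be\to\Omega_S=\ZZ/3$ splits, because $\Omega_S$ fixes the center of $e_S$. Let $\cA$ be a $2$-group with $\pi_0=\ZZ/3$, with $\Aut(\one)=\CC^\times$, and with nonzero class in $H^3(\ZZ/3,\CC^\times)$. Then the surjection does not lift to a monoidal functor $\Be\to\cA$.

On the other hand $\Omega_{\{s\}}\cong\ZZ$ for both simple reflections. So $Z^1\hq\We$ is obtained from a $2$-torus by attaching two M\"obius bands. It has no third cohomology, and a lift exists over it. The vertex $b_{st}$ exists as well, and (R4) is vacuous. Hence (R3) is the only relation which cannot be arranged.
\end{ex}

\section{Diagrammatics for braid cobordisms}\label{s:cob}

We use the notation of \S\ref{ss:cob} and \S\ref{s:divisor}.

\subsection{Proof of Theorem \ref{thm:cob}}

Take as base point the image of $iy_0$, with $y_0$ in the fundamental chamber. The fundamental $2$-group of $N\setminus D$ is $\cB_{\mathrm{diag}}$, by the description of the $3$-skeleton of the Salvetti complex in \cite[\S\S2, 5]{EW}. For $s\in S$, move $y_0$ straight towards an interior point of the panel of $s$, until the path meets $E$ at a point $e_s$. Along this path $\mu_{e_s}$ is identified with the generator $s$. Put $x_s=x_{e_s}$ and $y_s=y_{e_s}$. By Lemma \ref{lem:divisor}, it remains to find generators for the fundamental groupoid of $E$ on the points $e_s$.

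The preimage of $D$ in $V+iU$ is a disjoint union of pieces, one for each reflecting hyperplane $H$. The piece for $H$ is the complement, in $H+i(H\cap U)$, of the complexification of a locally finite real arrangement in $H\cap U$. The chambers of this arrangement are the panels in $H$. The imaginary part of a generic path crosses only walls of codimension one in $H$. So the piece is connected, and its fundamental groupoid, with one base point in each panel, is generated by the positive half-turns between adjacent panels. Indeed, a negative half-turn is the inverse of a positive one.

This union is a covering space of $D$. The $W$-orbits of panels are indexed by $S$. The orbits of pairs consisting of a panel and one of its codimension one faces in $U$ are indexed by the ordered pairs $s\ne t$ with $m_{st}<\infty$. Hence the $e_s$ meet every component of $E$, and the groupoid is generated by the fibres $\mu_{e_s}$ together with one lifted half-turn for each such pair.

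Each of these paths lies in the part of $N\setminus D$ near a facet of rank one or two. That part is a classifying space for the corresponding braid group \cite{Del72}. So each $b_\gamma$ is the unique isomorphism in those colors with the given source and target.

For the fibre $\gamma=s$, the isomorphism $b_\gamma$ is therefore the identity of $ss$, and \eqref{eq:slide} becomes (C1).

For the pair $(s,t)$, work in the transverse slice $\CC^2$, with $y_0$ on the bisector of the chamber. We can lift the half-turn using the rotation $z\mapsto e^{\pi i\tau}z$, $0\le\tau\le1$. The base point then traces the loop $su$, the positive lift of the longest element. The path from the base point to $e_s$ is carried to the path to $e_{s'}$. So this lift represents $su$, and after composing with an inverse fibre we get a lift $\gamma$ representing $u$. Then $b_\gamma=b_{st}\colon su\to us'$, and \eqref{eq:slide} becomes (C2).\qed

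\subsection{Proof of Corollary \ref{cor:rouquier}}

Let $R$ be the graded polynomial ring over $\RR$ on the simple roots, and let $B_s=R\otimes_{R^s}R$. Let $F_s$ be the complex $B_s\to R$ given by multiplication, with $R$ in cohomological degree zero. In the homotopy category of graded $R$-bimodules the $F_s$ are invertible and satisfy the braid relations \cite{Rou}. All morphisms below have degree zero unless we say otherwise.

The extension $R^s\subset R$ is Frobenius. Consequently, for any bimodule $M$, a composite $R\to R\otimes_{R^s}M\to R$ of bimodule maps of any degrees is multiplication by an element divisible by $\alpha_s$. So the quotient of the category of Bott--Samelson bimodules by the tensor ideal generated by the $B_s$ is nonzero. It is the category of finite-dimensional graded vector spaces. Let $\nu$ be the induced monoidal functor on homotopy categories. It sends $F_s^{\pm1}$ to $\RR$.

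An invertible complex has endomorphism ring $\RR$. Hence two words in the $F_s^{\pm1}$ which represent the same braid are related by exactly one isomorphism with $\nu$-value $1$. We use these isomorphisms for the cups, caps and vertices. All relations of $\cB_{\mathrm{diag}}$ then hold. This is Rouquier's rigidity argument, with a normalization suited to the $x_s$.

Send $x_s$ to the inclusion $R\to F_s$, and send $y_s$ to zero. The inclusion spans $\Hom(R,F_s)$ and has $\nu$-value $1$. So for every Rouquier complex $F$, the functor $\nu$ is injective on the one-dimensional space $\Hom(F,FF_s)\cong\Hom(R,F_s)$. In (C1) and (C2), both sides of each relation involving the $x_s$ lie in such a space and have $\nu$-value $1$. They are therefore equal. The relations involving the $y_s$ hold trivially, and Theorem \ref{thm:cob} yields the functor. A positive cobordism has $\nu$-value $1$, so it acts by a nonzero map.

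Finally, the graded module of bimodule maps $B_s\to R$ of all degrees is freely generated by multiplication. The graded Hom complex from $F_s$ to $R$ is therefore acyclic. So $y_s$ is sent to zero by every extension, even if shifts are allowed.\qed

\end{document}
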